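# A short proof of Lanford's theorem with diffusely reflecting walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Bihan derived the Boltzmann equation, for short times, from hard spheres in the slab $[0,1]\times\mathbb T^2$ whose walls re-emit each particle with the same speed in a random direction. We give a short, self-contained proof of this theorem. It uses no collision trees, no cut-offs and no recollision estimates. The same proof gives a stronger mode of convergence and covers every bounded $C^2$ domain.

## 1. Introduction

**Previous results.** Lanford [La] derived the Boltzmann equation from hard spheres for short times; [GST] contains a detailed quantitative proof. Without walls, Deng, Hani and Ma [DHM] reached the lifespan of the regular solution; see the survey [BGSS]. Dolmaire [Do] treated the half-space with specular reflection.

For diffuse, speed-preserving reflection, the theorem is due to Le Bihan [LB, Theorem 5.1], and I know of no other proof. That proof constructs the dynamics on an extended phase space, derives the BBGKY series through empirical measures, and studies the propagation of continuity. It then compares pseudo-trajectories outside four bad sets. These sets are controlled by cut-offs, singular integral estimates in Carleman's variables, and a case analysis of recollisions. The comparison uses the fact that the walls are flat and parallel, and general domains are left open in [LB, §1].

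**What is new.** We prove the full theorem without using any lemma of [LB]. There are two simplifications.

1. We kill the dynamics at singular events, so that all functions are defined at every point. One Green formula then gives existence of the dynamics, the Liouville formula and the BBGKY hierarchy (§4).
2. We replace the recollision analysis by one condition: *no two particles would meet if they moved backwards in straight lines, ignoring the walls.* The velocities of one particle that violate this condition lie on countably many lines. A line meets a sphere in at most two points, so a diffuse reflection almost surely preserves the condition (§5). Convergence follows by induction and dominated convergence (§6).

Curved walls cost only a few extra lines, in Lemma 4. The proof gives no rate of convergence, and the theorem of [LB] states none.

**Credit.** The plan of a series expansion, a uniform bound and termwise convergence off a null set is Lanford's. The time-dependent weight in §3 follows Ukai [Uk] and [GST]. Green's formula is the classical route to the hierarchy [Ce]. Rigorous derivations for deterministic dynamics are in [IP, Sp, Si], the first two using continuity along trajectories. Green's formula is also a standard tool for mass conservation under boundary operators [AL]. Driving two processes by the same wall variables is taken from [LB].

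We use only textbook results: the area formula, the implicit function theorem, Fubini's theorem and dominated convergence. For curved walls we also use Sard's theorem and the interior ball property of $C^2$ domains.

## 2. The model and the theorem

Let $\mathcal M=\mathbb R^3/L$, where $L=\{0\}\times\mathbb Z^2$ or $L=\{0\}$. Let $\Lambda\subset\mathcal M$ be the closure of a bounded domain with $C^2$ boundary and inner unit normal $n$. The case of [LB] is $\Lambda=[0,1]\times\mathbb T^2$.

The diameter $\varepsilon$ is either $N^{-1/2}$, with $N\ge5$, or $0$. A state of $s$ particles is written $Z=(X,V)=(z_1,\dots,z_s)$, with $z_i=(x_i,v_i)$. Set
$$Q_s^\varepsilon=\{X\in\Lambda^s:\ |x_i-x_j|\ge\varepsilon\text{ for }i\ne j\},\qquad D_s^\varepsilon=Q_s^\varepsilon\times\mathbb R^{3s}.$$
All functions are Borel and are extended by zero outside $D_s^\varepsilon$.

### Dynamics

A *contact* is either a wall contact $x_i\in\partial\Lambda$ or, only when $\varepsilon>0$, a pair contact $x_j=x_i+\varepsilon\nu$ with $\nu\in\mathbb S^2$. It is *incoming*, *grazing* or *outgoing* according as $v_i\cdot n(x_i)$, respectively $(v_j-v_i)\cdot\nu$, is negative, zero or positive.

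To *flip* a non-grazing contact means the following.

- At a pair contact, replace the two velocities by
$$v_i'=v_i+((v_j-v_i)\cdot\nu)\nu,\qquad v_j'=v_j-((v_j-v_i)\cdot\nu)\nu. \tag{1}$$
- At a wall contact, replace $v_i$ by $|v_i|\omega$. The direction $\omega$ is drawn afresh, with density $|\omega\cdot n|/\pi$ on the hemisphere $(\omega\cdot n)(v_i\cdot n)<0$.

The *forward process*, which is the gas of [LB], moves by $\dot X=V$ and flips each incoming contact at once. The *backward process* moves by $\dot X=-V$ and flips each outgoing contact at once. Flips also occur at time $0$, and paths are right-continuous. Either process is killed if a contact is grazing, if one particle has two contacts, or if flips accumulate.

Let $P_\varepsilon(u)h(Z)$ and $S_\varepsilon(u)h(Z)$ be the expectations of $h$ at time $u$ under the forward and the backward process started from $Z$. Killed paths contribute $0$. These semigroups are defined at **every** $Z\in D_s^\varepsilon$. Both processes conserve $|V|$. For $\varepsilon=0$ the particles are independent.

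### The two series

Given $Z\in D_s^\varepsilon$, an index $i\le s$ and $(\nu,v_*)\in\mathbb S^2\times\mathbb R^3$, let $(v_i',v_*')$ be given by (1) with $v_j=v_*$. Define two states of $s+1$ particles:

- $Z^+$ is $Z$ with $v_i$ replaced by $v_i'$ and the particle $(x_i+\varepsilon\nu,v_*')$ added;
- $Z^-$ is $Z$ with the particle $(x_i-\varepsilon\nu,v_*)$ added.

Put $b=((v_*-v_i)\cdot\nu)_+$. If $b>0$ and $\varepsilon>0$, the new contact is incoming in both states. The collision operator is
$$C_\varepsilon h(Z)=\sum_{i=1}^s\int b\,[h(Z^+)-h(Z^-)]\,d\nu\,dv_* .$$

For initial data $(g_\varepsilon^s)_{s\ge1}$, define pointwise
$$F_\varepsilon^{s,0}(t)=S_\varepsilon(t)g_\varepsilon^s,\qquad F_\varepsilon^{s,r}(t)=(1-s\varepsilon^2)_+\int_0^tS_\varepsilon(u)\,C_\varepsilon F_\varepsilon^{s+1,r-1}(t-u)\,du, \tag{2}$$
and $F_\varepsilon^s=\sum_{r\ge0}F_\varepsilon^{s,r}$. For $\varepsilon=0$ this is the Duhamel series that defines the solution of the Boltzmann hierarchy in [LB]. For $\varepsilon=N^{-1/2}$ it is the BBGKY series, since $1-s\varepsilon^2=(N-s)\varepsilon^2$.

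### Statement

**Theorem.** *There is an absolute constant $c>0$ with the following property. Let $\beta>0$, $\mu\in\mathbb R$ and $T=c\beta^2e^\mu$.*

*For each large $N$ and $\varepsilon=N^{-1/2}$, let $W_N$ be a symmetric integrable function on $D_N^\varepsilon$ with marginals $g_\varepsilon^s$. Put $g_\varepsilon^s=0$ for $s>N$. Let $g_0^s$ be continuous functions on $D_s^0$. Assume:*

**(H1)** *There is $\kappa$ such that $|g_\varepsilon^s|\le\kappa e^{-\mu s-\beta|V|^2/2}$ a.e., for all $s$ and all $\varepsilon$, including $\varepsilon=0$.*

**(H2)** *For each $s$, $g_\varepsilon^s\to g_0^s$ in $L^\infty$ on compact subsets of $U_s=\{Z\in D_s^0: x_i\ne x_j\text{ for }i\ne j\}$.*

*Then the $N$-particle forward process is almost surely never killed, for almost every initial state. Let $f_N^s(t)$ be the marginals at time $t$ of the gas with initial density $W_N$. For every $s$ and every compact set $K\subset\Lambda^s$ on which the positions are distinct,*
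$$\sup_{0\le t\le T}\ \operatorname*{ess\,sup}_{X\in K}\int_{\mathbb R^{3s}}\big|f_N^s-F_0^s\big|(t,X,V)\,e^{\beta|V|^2/8}\,dV\longrightarrow0\qquad(N\to\infty). \tag{3}$$

This contains [LB, Theorem 5.1]. There the data converge to a continuous family in the norm $\sup_s\|e^{\mu s+\beta|V|^2/2}g^s\|_\infty$, which implies (H1) and (H2). The conclusion there is that $\int(f_N^s-F_0^s)\varphi(V)\,dV\to0$ in $L^\infty(K)$ for continuous $\varphi$ of polynomial growth, which follows from (3). The set $K$ may touch the walls, and for $s=1$ one may take $K=\Lambda$.

We choose representatives for which (H1) holds everywhere and the convergence in (H2) is locally uniform. To do so, exhaust $U_s$ by a sequence of compact sets. Then redefine $g_\varepsilon^s$ as $g_0^s$ on the null subset of $D_s^\varepsilon$ where one of the countably many essential bounds fails.

## 3. A uniform bound

Put $H_s=s+\beta|V|^2/4$ and
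$$w_s(t)=\exp\big(-\mu s-\tfrac\beta2|V|^2+\tfrac tT H_s\big).$$
For $0\le t\le T$ we have $w_s(t)\le e^{(1-\mu)s-\beta|V|^2/4}$.

**Lemma 1.** *For a suitable absolute constant $c$, at every point and for all $\varepsilon$ and $t\le T$,*
$$|F_\varepsilon^{s,r}(t)|\le\kappa2^{-r}w_s(t),\qquad |F_\varepsilon^s(t)-F_\varepsilon^{s,0}(t)|\le\kappa\,(w_s(t)-w_s(0)).$$

*Proof.* Suppose $|h|\le w_{s+1}(\tau)$ with $\tau\le T$. By conservation of energy,
$$|h(Z^\pm)|\le w_s(\tau)\,e^{1-\mu-\beta|v_*|^2/4}.$$
Use $b\le|v_i|+|v_*|$ and $\sqrt\beta\,|v_i|\le1+\beta|v_i|^2/4$. With an absolute constant $c_1$, and $c=1/(2c_1)$, we get
$$|C_\varepsilon h|\le c_1\beta^{-2}e^{-\mu}H_s\,w_s(\tau)=\tfrac12\,\partial_\tau w_s(\tau). \tag{4}$$
The operator $S_\varepsilon$ preserves any bound that depends only on $|V|$. So (H1) gives the case $r=0$. Induction in (2) gives $|F_\varepsilon^{s,r}(t)|\le\kappa2^{-r}(w_s(t)-w_s(0))$ for $r\ge1$. ∎

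We may therefore sum (2) over $r$. At every point,
$$F_\varepsilon^s(t)=S_\varepsilon(t)g_\varepsilon^s+(1-s\varepsilon^2)_+\int_0^tS_\varepsilon(u)\,C_\varepsilon F_\varepsilon^{s+1}(t-u)\,du. \tag{5}$$

## 4. The series represents the marginals

In this section $\varepsilon=N^{-1/2}$ is fixed and dropped from the notation. A function is *Gaussian-bounded* if its modulus is at most a constant times $e^{-\gamma|V|^2}$ for some $\gamma>0$.

Consider $m$ particles. A *face* of $Q_m$ is the subset where a given contact occurs. It is a compact part of a $C^2$ hypersurface, with area element $da$ and unit normal $\mathbf n$. The normals of two different faces involve different sets of particles, so they are linearly independent. Hence two faces meet in a set of zero area.

Let $\Sigma^{\rm in}$ and $\Sigma^{\rm out}$ be the sets of states with exactly one contact, incoming or outgoing respectively. They carry the flux measure $d\sigma=|V\cdot\mathbf n|\,da\,dV$. On the face $x_j=x_i+\varepsilon\nu$,
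$$d\sigma=\varepsilon^2\,|(v_j-v_i)\cdot\nu|\,d\nu\,dv_j\prod_{l\ne j}dz_l. \tag{6}$$

Let $Rh(Z)$ be the expectation of $h$ after flipping the contact of $Z$. On each face,
$$\int_{\Sigma^{\rm out}}(RA)\,B\,d\sigma=\int_{\Sigma^{\rm in}}A\,(RB)\,d\sigma. \tag{7}$$
At a pair contact this holds because (1) is an involution preserving (6). At a wall, write the velocities before and after the flip as $\rho\omega$ and $\rho\omega'$. Their joint measure is $\pi^{-1}\rho^3|\omega\cdot n|\,|\omega'\cdot n|\,d\rho\,d\omega\,d\omega'$, which is symmetric in $\omega$ and $\omega'$.

A *flight* is a closed segment $\tau\mapsto(\tau,Y+\tau V,V)$ in $[0,t]\times D_m$ without contacts, except that its end states may lie in $\Sigma^{\rm in}\cup\Sigma^{\rm out}$. By the definition of the processes:

- $A(\tau)=S(\tau)h$ is constant on flights, and $A=RA$ on $\Sigma^{\rm out}$;
- $B(\tau)=P(t-\tau)\phi$ is constant on flights, and $B=RB$ on $\Sigma^{\rm in}$.

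These identities hold pointwise, whether or not killing occurs.

**Lemma 2 (Green's formula).** *Let $A$ be Gaussian-bounded and $B$ bounded on $[0,t]\times D_m$, both constant on flights. Then*
$$\int A(t)B(t)\,dZ-\int A(0)B(0)\,dZ=\int_0^t\Big(\int_{\Sigma^{\rm out}}-\int_{\Sigma^{\rm in}}\Big)AB\,d\sigma\,d\tau .$$
*A face contributes zero if $A=RA$ on its outgoing states and $B=RB$ on its incoming states.*

*Proof.* Fix $V$ and a face $\Gamma$. The map $(\tau,X)\mapsto X-\tau V$, from $[0,t]\times\Gamma$ to $\mathcal M^m$, has Jacobian $|V\cdot\mathbf n|$. For bounded $\psi$, the area formula gives
$$\int_{\mathcal M^m}\ \sum_{\tau\in[0,t]:\,Y+\tau V\in\Gamma}\psi(\tau,Y+\tau V)\,dY=\int_0^t\!\!\int_\Gamma\psi\,|V\cdot\mathbf n|\,da\,d\tau. \tag{8}$$
Take first $\psi=1$. Then take the indicator of the set where the contact is grazing, or $X$ lies on a second face, or $\tau\in\{0,t\}$. It follows that, for a.e. $Y$, the line $Y+\tau V$ meets the faces finitely often, only for $0<\tau<t$, and only at states of $\Sigma^{\rm in}\cup\Sigma^{\rm out}$.

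On such a line, $AB$ extended by zero is a step function of $\tau$. It jumps by $+AB$ at outgoing states, where the line enters $Q_m$, and by $-AB$ at incoming states. Sum the jumps, integrate in $Y$ using (8), and integrate in $V$. The last assertion is (7). ∎

We apply the lemma three times.

**Existence.** Take $A=e^{-|V|^2}$ and $B(\tau)=P(t-\tau)1$. Every face contributes zero, so
$$\int e^{-|V|^2}\,(1-P(t)1)\,dZ=0 .$$
Let $t$ run through the positive integers. From almost every state, the forward process is almost surely never killed.

**Duality.** Take $A(\tau)=S(\tau)h$ and $B(\tau)=P(t-\tau)\phi$, with $h$ Gaussian-bounded and $\phi$ bounded. Then
$$\int\phi\,S(t)h\,dZ=\int h\,P(t)\phi\,dZ. \tag{9}$$
Choose a symmetric, Gaussian-bounded representative of $W_N$. By (9), $W(t)=S(t)W_N$ is the density of the gas at time $t$. Define its marginals at every point by
$$f^s(t,Z)=\int W(t,Z,Z')\,dZ'.$$

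**The hierarchy.** Take $m=N$, $A=W$ and $B(\tau,Z,Z')=P(t-\tau)\phi(Z)$, where $P$ is the semigroup of the first $s$ particles alone. Then $B$ is constant on $N$-particle flights. It satisfies $B=RB$ on the incoming states of every face, except the pair faces with $i\le s<j$.

On those faces use (6). Use $W=RW$ on the outgoing part, and change $\nu$ to $-\nu$ on the incoming part. By symmetry, the $N-s$ values of $j$ contribute equally. We obtain
$$\int\phi f^s(t)\,dZ=\int g^s\,P(t)\phi\,dZ+(N-s)\varepsilon^2\int_0^t\!\!\int Cf^{s+1}(\tau)\;P(t-\tau)\phi\,dZ\,d\tau. \tag{10}$$

The operator $C$ reads values on a Lebesgue-null set. To iterate (10), we must therefore identify boundary values as well.

**Proposition 3.** *For $s\le N$:*

(a) *for each $t\le T$, $f^s(t)=F^s(t)$ a.e. on $D_s$;*

(b) *$f^s=F^s$ a.e. on $(0,T)\times\Sigma^{\rm in}$, for the measure $dt\,d\sigma$.*

*Proof.* We use downward induction on $s$. If $s=N$, the last term of (10) is absent. If $s<N$, then (b) for $s+1$ and (6) give $Cf^{s+1}=CF^{s+1}$ for a.e. $(\tau,Z)$. In both cases, (9) and (5) turn the right side of (10) into $\int\phi F^s(t)\,dZ$. This proves (a).

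For (b), write $Z^\delta=(X-\delta V,V)$, and fix $t>0$ and $Z\in\Sigma^{\rm in}$. We claim that, as $\delta\downarrow0$,
$$F^s(t-\delta,Z^\delta)\to F^s(t,Z),\qquad f^s(t-\delta,Z^\delta)\to f^s(t,Z). \tag{11}$$

For small $\delta$ and $u\ge\delta$, we have $S(u)h(Z)=S(u-\delta)h(Z^\delta)$. So the two values of $F^s$ differ only by the part $0<u<\delta$ of the integral in (5). This part is $O(\delta)$ by (4).

For $f^s$, the measure-preserving substitution $Z'\mapsto Z'^{\,\delta}$ gives
$$f^s(t-\delta,Z^\delta)=\int W(t-\delta,Z^\delta,Z'^{\,\delta})\,dZ'.$$
For a.e. $Z'$, the state $(Z,Z')$ either lies outside the closed set $D_N$, or has the incoming contact of $Z$ as its only contact. In both cases the integrand equals $W(t,Z,Z')$ for small $\delta$. For $\delta\le1$ it is dominated by a constant times the integrable function
$$\prod_{j>s}e^{-\beta|v_j|^2/2}\,\mathbf 1_{\{\operatorname{dist}(x_j,\Lambda)\le|v_j|\}}.$$
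This proves (11).

Finally, the map $(t,Z,\delta)\mapsto(t-\delta,Z^\delta)$, with $Z\in\Sigma^{\rm in}$, has nonzero Jacobian $|V\cdot\mathbf n|$. So preimages of null sets are null. By (a), for a.e. $(t,Z)$ the left sides in (11) agree for a.e. small $\delta$. Their limits therefore agree. ∎

## 5. Point particles do not meet

In this section $\varepsilon=0$, and $Z(u)$ denotes the backward process started from $Z$.

For $t>0$, call $(t,x,v)$ *regular* if the backward path of one particle started from $(x,v)$ is almost surely alive, and off the wall, at time $t$.

**Lemma 4.** *For every $t>0$ and every $x\in\Lambda$, the point $(t,x,v)$ is regular for a.e. $v$.*

*Proof.* We first show that, for a.e. initial direction, the path is almost surely never killed. In the slab this is immediate. If $v$ is not parallel to the walls, no contact is grazing, and the particle travels a distance at least $1$ between flips.

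For general $\Lambda$, lift to $\mathbb R^3$ and fix $y\in\Lambda$. If a ray from $y$ is tangent to the wall at a point other than $y$, its direction is a critical value of the map $q\mapsto(q-y)/|q-y|$ from $\partial\Lambda\setminus\{y\}$ to $\mathbb S^2$. By Sard's theorem these directions form a null set. So do the directions tangent at $y$, if $y\in\partial\Lambda$. Hence, for a.e. initial direction, almost surely no contact is grazing.

Moreover, $\Lambda$ has interior tangent balls of a fixed radius $\rho>0$. After a flip with direction $\omega$, the particle therefore travels at least $2\rho|\omega\cdot n|$ before the next one. The successive values of $|\omega\cdot n|$ are positive and i.i.d., so their sum diverges. Thus flips do not accumulate.

Finally, in either case, the path with initial velocity $\lambda\theta$, $|\theta|=1$, is the path with initial velocity $\theta$ run at speed $\lambda$. It is on the wall at time $t$ for only countably many $\lambda$. Fubini's theorem concludes the proof. ∎

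**Definition.** A point $(t,Z)$, with $t>0$ and $Z\in D_s^0$, is *good* if each $(t,z_i)$ is regular and
$$x_i-uv_i\ne x_j-uv_j\ \text{ in }\mathcal M,\qquad\text{for all }u>0\text{ and }i\ne j. \tag{12}$$

Condition (12) ignores the walls and allows $x_i=x_j$. For given $x_i,x_j,v_j$, it can fail for the pair $i,j$ only if
$$v_i\in\bigcup_{\ell\in L}\big(v_j+\mathbb R\,(x_i-x_j+\ell)\big), \tag{13}$$
where positions are lifted to $\mathbb R^3$. This set lies in countably many lines. It is therefore null in $\mathbb R^3$, and it meets every sphere in a countable set.

**Lemma 5.**

(a) *For every $t>0$ and $X\in\Lambda^s$, the point $(t,X,V)$ is good for a.e. $V$.*

(b) *Let $(t,Z)$ be good. Almost surely, the positions in $Z(u)$ are distinct for all $u\in(0,t]$. For each $u\in(0,t)$, the point $(t-u,Z(u))$ is almost surely good.*

(c) *Let $(t,Z)$ be good and $i\le s$. Then $(t,Z^+)$ and $(t,Z^-)$ are good for a.e. $(\nu,v_*)$.*

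*Proof.* (a) This follows from Lemma 4 and (13).

(b) Free backward motion preserves (12). At a flip, the new velocity has, conditionally on the past, a density on a sphere of positive radius. So it almost surely avoids (13) for every $j$. Simultaneous flips may be performed one after the other.

Thus, almost surely, every stretch of free motion starts from a state satisfying (12). No two particles meet after the start of such a stretch, up to and including its final instant. Regularity passes from $(t,z_i)$ to $(t-u,z_i(u))$ by the Markov property.

(c) By Lemma 4 and (13), it suffices that each of $v_*$, $v_i'$, $v_*'$ and $v_*'-v_i'$ avoid a fixed null subset of $\mathbb R^3$. With $p=v_*-v_i$,
$$v_i'-v_i=(p\cdot\nu)\nu,\qquad v_*'-v_i=p-(p\cdot\nu)\nu,\qquad v_*'-v_i'=p-2(p\cdot\nu)\nu .$$
Give $p$ the standard Gaussian law and $\nu$ the uniform law, independently. This measure has the same null sets as $d\nu\,dv_*$. Each of the three vectors then has a rotation-invariant law, and its length has a density. So each has a density on $\mathbb R^3$, as does $p$. ∎

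## 6. Convergence

Let $\varepsilon_k\to0$ be a sequence of diameters; we allow $\varepsilon_k=0$. We say that $Z_k$ *approaches* $Z$ if:

- $Z_k\to Z$, and $Z_k\in D_s^{\varepsilon_k}$ for large $k$;
- the positions in $Z$ are distinct, except possibly for one pair that shares an interior point of $\Lambda$;
- this exceptional pair, if present, forms an incoming contact in $Z_k$ for all large $k$ with $\varepsilon_k>0$.

**Lemma 6.** *Let $(t,Z)$ be good and let $Z_k$ approach $Z$. Consider the backward processes $Z_k(\cdot)$, with diameter $\varepsilon_k$, and $Z(\cdot)$, with diameter $0$. They can be coupled so that almost surely the following holds. If $u_k\to u\in(0,t]$ and $Z(u)$ has no wall contact, then $Z_k(\cdot)$ is alive at time $u_k$ for large $k$, and $Z_k(u_k)\to Z(u)$.*

*Proof.* We use a classical description of the cosine law. If $\xi$ is uniform on $\mathbb S^2$, then $\omega=(n+\xi)/|n+\xi|$ has density $(\omega\cdot n)_+/\pi$. Indeed, if $\omega$ has polar angle $\vartheta$ from $n$, then $\xi$ has polar angle $2\vartheta$, and
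$$\tfrac1{4\pi}\sin2\vartheta\,d(2\vartheta)=\tfrac1\pi\cos\vartheta\sin\vartheta\,d\vartheta .$$

Take independent uniform variables $\xi_{i,m}$. In every process, at the $m$-th wall flip of particle $i$, give it the velocity
$$-|v_i|\,\frac{n(x_i)+\xi_{i,m}}{|n(x_i)+\xi_{i,m}|}. \tag{14}$$

Almost surely, no denominator in (14) vanishes along $Z(\cdot)$, this path is alive and off the wall at time $t$, and its positions are distinct on $(0,t]$. The last property is Lemma 5(b). Fix such an outcome. The same properties then hold with some $t'>t$ in place of $t$.

*First ignore pair contacts in $Z_k(\cdot)$.* Each limiting particle has finitely many wall contacts on $[0,t']$, all transversal. By the implicit function theorem, the time and place of a transversal hit depend continuously on the starting position and velocity. The new velocity (14) is continuous too.

This also covers a limiting particle that starts on the wall. If its contact is outgoing, nearby particles flip at a time close to $0$. If it is incoming, they move away from the wall.

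By induction on the flips, for large $k$ each particle has the same number of flips on $[0,t']$ as its limit. Their times, places and new velocities converge. Hence positions converge uniformly on $[0,t']$, and $Z_k(u_k)\to Z(u)$.

*No pair contact occurs on $(0,t']$ for large $k$.* For a pair with distinct positions in $Z$, the limiting distance has a positive minimum on $[0,t']$. Uniform convergence excludes a contact.

For the exceptional pair, choose $\delta>0$ such that, for large $k$, both particles stay in one small interior ball during $[0,\delta]$. Their initial contact is incoming, so they recede from each other in backward time on $(0,\delta]$. On $[\delta,t']$ the limiting distance again has a positive minimum.

So, for large $k$, the path constructed by ignoring pair contacts is the hard-sphere path. ∎

**Proposition 7.** *Let $(t,Z)$ be good, let $t_k\to t$ in $[0,T]$, and let $Z_k$ approach $Z$. Then, for every $r\ge0$,*
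$$F_{\varepsilon_k}^{s,r}(t_k,Z_k)\to F_0^{s,r}(t,Z).$$
*Consequently, by Lemma 1, $F_{\varepsilon_k}^s(t_k,Z_k)\to F_0^s(t,Z)$.*

*Proof.* We use induction on $r$, for all $s$ at once, with the coupling of Lemma 6.

For $r=0$, almost surely $Z_k(t_k)\to Z(t)\in U_s$. By (H2) and the continuity of $g_0^s$,
$$g_{\varepsilon_k}^s(Z_k(t_k))\to g_0^s(Z(t)).$$
Take expectations, using the bound (H1).

For $r\ge1$, formula (2) says that $F_{\varepsilon_k}^{s,r}(t_k,Z_k)$ is $(1-s\varepsilon_k^2)_+$ times
$$\sum_{i=1}^s\sum_\pm\pm\,\mathbb E\int_0^{t_k}\!\!\int b_k\,F_{\varepsilon_k}^{s+1,r-1}\big(t_k-u,\,Z_k(u)^\pm\big)\,d\nu\,dv_*\,du, \tag{15}$$
where $b_k$ is $b$ evaluated at $Z_k(u)$. By Lemma 1 and conservation of energy, the integrand is bounded by a constant times $(1+|v_*|)e^{-\beta|v_*|^2/4}$, uniformly in $k$.

For almost every outcome and almost every $(u,\nu,v_*)$ with $0<u<t$:

- $Z(u)$ has distinct interior positions, and $Z_k(u)\to Z(u)$, by Lemmas 5(b) and 6;
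- both points $(t-u,Z(u)^\pm)$ are good, by Lemma 5(b) and (c).

In particular $b_k\to b$, the value at $Z(u)$. If $b=0$, the integrand tends to $0$. If $b>0$, then $Z_k(u)^\pm$ approaches $Z(u)^\pm$, with exceptional pair $(i,s+1)$, so the induction hypothesis applies. Dominated convergence in (15) finishes the proof. ∎

**Proof of the Theorem.** Existence of the dynamics was shown in §4. By Proposition 3(a), we may replace $f_N^s$ by $F_\varepsilon^s$ in (3).

Since $[0,T]\times K$ is compact, it suffices to show that
$$\int\big|F_{\varepsilon_k}^s-F_0^s\big|(t_k,X_k,V)\,e^{\beta|V|^2/8}\,dV\to0$$
whenever $\varepsilon_k\to0$ and $(t_k,X_k)\to(t,X)$ in $[0,T]\times K$. By Lemma 1, the integrand is bounded by a constant times $e^{-\beta|V|^2/8}$. So we need only show that it tends to $0$ for a.e. $V$.

Suppose $t>0$. By Lemma 5(a), $(t,X,V)$ is good for a.e. $V$. Apply Proposition 7 to $Z_k=(X_k,V)$ twice, once with the diameters $\varepsilon_k$ and once with all diameters $0$. Both $F_{\varepsilon_k}^s(t_k,Z_k)$ and $F_0^s(t_k,Z_k)$ tend to $F_0^s(t,X,V)$.

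Suppose $t=0$, and fix $V$. The sums of the terms with $r\ge1$ tend to $0$, by the second bound of Lemma 1. Up to time $t_k$, each particle moves a distance at most $t_k|V|$. So, for large $k$, the process has no pair contact and stays in a fixed compact subset of $U_s$. The terms with $r=0$ then differ by
$$S_0(t_k)\,(g_{\varepsilon_k}^s-g_0^s)(X_k,V),$$
which tends to $0$ by (H2). ∎

**Remark (the Boltzmann equation).** If $g_0^s=g^{\otimes s}$, then $F_0^s=f^{\otimes s}$ with $f=F_0^1$, by the following standard argument. Put $f_r=F_0^{1,r}$. The semigroup $S_0$ factorizes over particles, and
$$\partial_\tau\big[S_0(t-\tau)f_r(\tau)\big]=S_0(t-\tau)\,C_0F_0^{2,r-1}(\tau)\quad\text{for a.e. }\tau,$$
with right side $0$ when $r=0$. Leibniz's rule and induction on $r$ in (2) give
$$F_0^{s,r}=\sum_{r_1+\dots+r_s=r}f_{r_1}\otimes\dots\otimes f_{r_s}.$$
Summing over $r$ gives the factorization. Then (5) with $s=1$ reads
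$$f(t)=S_0(t)g+\int_0^tS_0(t-\tau)\,C_0\big(f(\tau)\otimes f(\tau)\big)\,d\tau .$$
This is the Boltzmann equation with speed-preserving diffuse reflection, in mild form.
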